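\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The Unit Acquisition Number of Expanders and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Put one unit of weight on every vertex of a graph $G$, and allow a vertex to pass a unit to any neighbour that is at least as heavy. The unit acquisition number $a_u(G)$ is the least number of vertices on which the weight can be collected. We prove that $a_u(G)=1$ for every regular graph whose isoperimetric number exceeds an absolute constant. This covers random regular graphs of large constant degree. The proof also extends the hitting time theorem of Georgiou, Kundu and Pra\l{}at from the complete graph to weakly expanding host graphs. In the opposite direction, we show that in graphs of maximum degree $4$ a vertex can acquire only bounded weight, and that deciding whether $a_u(G)=1$ is NP-complete even for trees. These two results answer the three questions of Johnson, Raleigh, Wenger and West.
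\end{abstract}

\maketitle

\section{Introduction}

Acquisition is a model of ``all-to-one'' communication in a network, a companion to the classical problems of broadcasting and gossiping~\cite{HHL}. Every vertex of a graph $G$ starts with weight $1$. A \textbf{unit acquisition move} takes one unit from a vertex and gives it to a neighbour whose current weight is at least as large. The \textbf{unit acquisition number} $a_u(G)$ is the smallest number of vertices of positive weight that a sequence of such moves can leave. If every move must transfer the whole weight of a vertex, we get the \textbf{total acquisition number} $a_t(G)$. If any real amount may be transferred, we get the \textbf{fractional acquisition number} $a_f(G)$. Clearly $a_f(G)\le a_u(G)\le a_t(G)$.

\medskip

\noindent\textbf{Example:} Join a vertex $v$ to one leaf and to the centres of two stars with three leaves each. After taking the unit from its leaf, $v$ has weight $2$. The centre of each star can now receive its three units one at a time, forwarding each to $v$ at once, and finally give up its own. Thus $a_u=1$, although $a_t=2$. It is useful to keep a vertex light, so that it can conduct weight.

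\medskip

Acquisition goes back to Lampert and Slater~\cite{LS}, who observed that $a_t(G)\ge n/2^{\Delta}$ for a graph with $n$ vertices and maximum degree $\Delta$. Deciding whether $a_t(G)=1$ is NP-complete~\cite{SW}, but takes polynomial time on trees~\cite{LPWWW}. At the other extreme, Wenger~\cite{Wen} proved that $a_f(G)=1$ for every connected graph with $\Delta\ge3$. The unit version is less well understood. Johnson, Raleigh, Wenger and West~\cite{JRWW} characterized the caterpillars with $a_u=1$ and built arbitrarily large trees with $\Delta=5$ and $a_u=1$. They posed three questions. What is the complexity of deciding whether $a_u(G)=1$? Do the trees with $a_u=1$ have a simple characterization? Is the order of a graph with $\Delta=4$ and $a_u=1$ bounded?

Random structures have also been considered. As usual, an event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability is $1-o(1)$ as $n\to\infty$. Bal, Bennett, Dudek and Pra\l{}at~\cite{BBDP} proved that $p=\log_2 n/n$ is a sharp threshold for $a_t(\G(n,p))=1$; see~\cite{IMP} for random geometric graphs. The \textbf{random graph process} on a host graph adds the edges of the host one at a time in a uniformly random order. Georgiou, Kundu and Pra\l{}at~\cite{GKP} proved that the process on $K_n$ a.a.s.\ has $a_u=1$ as soon as it is connected. They build a spanning tree in which the inner vertices reach the required weights by taking their own leaves. This works because the degrees, of order $\ln n$, exceed the height of the tree.

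\medskip

We show that neither randomness nor growing degrees are needed. The \textbf{isoperimetric number} of a graph $G$ on $n\ge2$ vertices is
$$
i(G)=\min\Big\{\frac{e(A,V(G)\setminus A)}{|A|}:\ 1\le |A|\le n/2\Big\}.
$$
Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every regular graph $G$ with $i(G)\ge C$ satisfies $a_u(G)=1$.
\end{theorem}

The constant does not depend on the degree $d$, so only a fraction $C/d$ of the edges at a set is required to leave it. Since $i(G)\ge(d-\lambda_2)/2$, it suffices that the second adjacency eigenvalue satisfies $\lambda_2\le d-2C$. For fixed $d$, the \textbf{random $d$-regular graph} $\G_{n,d}$ a.a.s.\ has isoperimetric number at least $d/2-\sqrt{d\ln 2}$~\cite{Bol}, which gives the next corollary. In contrast, $a_t(\G_{n,d})\ge n/2^d$.

\begin{corollary}\label{cor:regular}
There is $d_0$ such that a.a.s.\ $a_u(\G_{n,d})=1$ for every fixed $d\ge d_0$.
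\end{corollary}

A slightly more flexible form of Theorem~\ref{thm:main} yields a hitting time theorem. The case $G=K_n$ is the result of~\cite{GKP}. For connectivity alone, results of this kind were obtained by Diskin and Geisler~\cite{DG}.

\begin{theorem}\label{thm:hit}
Let $G$ be a $d$-regular graph on $n$ vertices with $d\gg\ln n$ and $i(G)\ge 20d\ln\ln n/\ln n$. Then a.a.s.\ the first graph without isolated vertices in the random graph process on $G$ has unit acquisition number $1$.
\end{theorem}

Our other two results answer the questions from~\cite{JRWW}.

\begin{theorem}\label{thm:four}
There is a constant $W$ such that no vertex of a graph with maximum degree at most $4$ can acquire weight more than $W$. In particular, $a_u(G)\ge n/W$ for every such graph on $n$ vertices.
\end{theorem}

\begin{theorem}\label{thm:np}
Deciding whether $a_u(G)=1$ is NP-complete, even when $G$ is a tree.
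\end{theorem}

Hence no characterization of the trees with $a_u=1$ can be checked in polynomial time, unless P${}={}$NP. Applied to $4$-regular expanders, Theorem~\ref{thm:four} shows that $C$ in Theorem~\ref{thm:main} cannot be taken arbitrarily small. It also shows that $d_0\ge5$ in Corollary~\ref{cor:regular}. We do not determine the best constants. In particular, we do not know whether $d_0=5$, and our $W$ is far larger than the value of about $250$ suggested in~\cite{JRWW}.

\medskip

Section~\ref{sec:prep} collects the tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorems~\ref{thm:hit}, \ref{thm:four} and~\ref{thm:np} in Sections~\ref{sec:hit}, \ref{sec:four} and~\ref{sec:np}, respectively.

\section{Notation and Preliminaries}\label{sec:prep}

\subsection{Notation and Convention}

We write $w(v)$ for the current weight of $v$, and $N^r[A]$ for the set of vertices within distance $r$ of $A$. A path $v_0v_1\dots v_k$ is \textbf{ascending} if
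$$
1\le w(v_0)\le w(v_1)<w(v_2)<\dots<w(v_k).
$$
A unit can be sent along such a path from $v_0$ to $v_k$, leaving all other weights unchanged (compare the ascending trees of~\cite{JRWW}).

By \textbf{rounding} we mean the following consequence of the integrality of flows. Numbers in $[0,1]$ on the edges of a bipartite multigraph can be replaced by zeros and ones so that the sum at each vertex is rounded up or down to an integer. For Chernoff's bound and the Local Lemma, see~\cite{AS}.

\subsection{The Token Game}

The order of the moves matters in acquisition, since a vertex that becomes heavy too early can no longer feed a light neighbour. Our first lemma removes this difficulty.

Let $K\subseteq V(G)$ and $h:K\to\{0,1,2,\dots\}$. The \textbf{token game} is played in rounds. In round $1$, each vertex outside $K$ may place one token on a neighbour in $K$. In every later round, each token may cross one edge of $G[K]$. At the end of round $j$, the tokens on vertices with $h<j$ are discarded, and every vertex with $h\ge j$ must spend a token that lies on it. The game is won if this is always possible. We call $h$ \textbf{unimodal} if every vertex of $K$ except one has a neighbour in $K$ with a larger value of $h$.

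\begin{lemma}\label{lem:token}
If $K$ is a dominating set, $h$ is unimodal and the token game can be won, then $a_u(G)=1$.
\end{lemma}

\begin{proof}
A \emph{cell} is a pair $(v,j)$ with $v\in K$ and $1\le j\le h(v)$. A \emph{route} from $x\notin K$ to this cell is a walk $xv_1\dots v_r$ with $v_r=v$ and $r\le j$, such that $v_i\in K$ and $h(v_i)\ge i-1$ for all $i$. The tokens spent in a winning play match the cells bijectively to a set $X\subseteq V(G)\setminus K$, with a route for each matched pair.

We show that, for any $h$ admitting such a matching, acquisition moves can produce weight $1+h$ on $K$, weight $0$ on $X$ and weight $1$ elsewhere. We use induction on $|X|$, the case $X=\emptyset$ being trivial.

Define $t(v)$ for $v\in K$, in decreasing order of $h$. Put $t(v)=h(v)+1$ if $v$ has a neighbour $u\in K$ with $t(u)\ge h(v)+2$, and $t(v)=h(v)$ otherwise. (Such a neighbour has $h(u)>h(v)$.) On every route we have
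\begin{equation}\label{eq:route}
t(v_i)\ge i .
\end{equation}
Indeed, this is clear for $i=r$. For $i<r$, either $h(v_i)\ge i$, or $h(v_i)=i-1$ and then $t(v_{i+1})\ge i+1$ forces $t(v_i)=i$.

For $x\in X$, let $u_1$ be the vertex following $x$ on its route. While $t(u_i)=h(u_i)+1$, move to a neighbour $u_{i+1}$ with $t(u_{i+1})>t(u_i)$. We stop at a vertex $y(x)=u_m$ with $t(u_m)=h(u_m)$. Since $t(u_i)\ge i$, the path $xu_1\dots u_m$ is a route to the top cell $(u_m,h(u_m))$. Let $\pi(x)\in X$ be the vertex matched to this cell. The map $\pi:X\to X$ has a cycle. After rematching along this cycle, some $x$ is matched to the top cell of $y=y(x)$.

Remove $x$ from $X$ and lower $h(y)$ by one. By~\eqref{eq:route} and $t(y)=h(y)$, all other routes remain valid, so the induction hypothesis applies. In the resulting configuration $w(x)=1$ and $w(u_i)=t(u_i)$ for all $i\le m$. Hence $xu_1\dots u_m$ is ascending, and sending a unit along it completes the induction.

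Finally, give each vertex of $K$ but one a parent with larger $h$, and each remaining vertex of weight $1$ outside $K$ a parent in $K$. All paths to the root of this tree are ascending, so we can empty the tree into the root, starting from the leaves.
\end{proof}

\subsection{The Game on an Expander}

If every vertex starts with enough tokens, then expansion suffices to win, however large the graph is.

\begin{lemma}\label{lem:expander}
Let $H$ be a connected graph on $N$ vertices and $L\ge1$ an integer such that
\begin{equation}\label{eq:growth}
|N^L[A]|\ge\min\{100|A|,\,0.6N\}\qquad\text{for all }A\subseteq V(H).
\end{equation}
Suppose that each vertex starts with $40L$ tokens, which may move from round $1$ on. Then the game on $K=V(H)$ can be won for some unimodal $h$.
\end{lemma}

\begin{proof}
First note that a connected graph with at least $L$ vertices can be partitioned into \emph{groups} of at least $L$ vertices, each contained in a connected set of at most $3L$ vertices, called its \emph{hull}. To see this, take a rooted spanning tree. While it has at least $3L$ vertices, choose a lowest vertex with at least $L$ proper descendants, and remove as one group some of its branches with total size in $[L,2L)$. What is left is the last group.

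Fix a breadth first search tree of $H$ with root $\rho$. Let $B_k$ be the set of vertices that have a descendant at distance $10kL$. We claim that
\begin{equation}\label{eq:Bk}
|B_k|\le100^{-k}N .
\end{equation}
Let $k\ge1$ and let $m$ be a median depth. Consider the set of vertices of depth less than $m-kL$, and the set of those of depth more than $m+kL$. The $kL$-neighbourhood of either set has at most $N/2$ vertices, so by~\eqref{eq:growth} each set has size at most $100^{-k}N/2$. A vertex of $B_k$ outside the first set is the $10kL$-th ancestor of a vertex in the second. This proves~\eqref{eq:Bk}.

Let $\kappa$ be the largest $k$ with $|B_k|\ge L$, or $\kappa=0$ if $N<L$. Every vertex of $B_k$ has an ancestor in $B_{k+1}\cup\{\rho\}$ within distance $10L$. In particular, all vertices of $B_\kappa$ have depth at most $11L$.

We construct connected sets $A_\kappa\subseteq\dots\subseteq A_0=V(H)$ with $B_k\subseteq A_k$ and $|A_k|\le2\cdot100^{-k}N$, starting from $A_\kappa=B_\kappa$. Given $A_{k+1}$, partition $H[A_{k+1}]$ into groups, called \emph{clients}, and partition $H$ into groups, called \emph{suppliers}. Any $s$ clients contain at least $sL$ vertices, and $sL\le|A_{k+1}|\le N/50$. By~\eqref{eq:growth}, the number of suppliers within distance $L$ of them is at least $\min\{100s/3,\,0.2N/L\}\ge6s$. By Hall's theorem, each client can be given six private suppliers within distance $L$.

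Let $A_k$ consist of $B_k$, $A_{k+1}$, the hulls of the chosen suppliers, and a path of length at most $L$ from each chosen supplier to its client. Then $A_k$ is connected and
$$
|A_k|\le|B_k|+25|A_{k+1}|\le2\cdot100^{-k}N .
$$
Moreover, every vertex of $A_k$ is within distance $10L$ of $A_{k+1}$ in $H[A_k]$.

Put $T=20L$ and define
$$
h(v)=\begin{cases}(k+1)T-\operatorname{dist}_{H[A_k]}(v,A_{k+1})&\text{if }v\in A_k\setminus A_{k+1},\ k<\kappa,\\
(\kappa+1)T-\operatorname{dist}_H(v,\rho)&\text{if }v\in A_\kappa .\end{cases}
$$
This function is unimodal. It is at least $kT+9L$ on $A_k$ and less than $kT$ outside $A_k$.

We play so that, for each $k\le\kappa$, every vertex of $A_k$ holds at least $2T$ tokens after round $kT$. This is true for $k=0$. Each vertex of $A_k$ keeps $T$ tokens to spend in the next $T$ rounds. If $k<\kappa$, each vertex of a chosen supplier sends $T$ further tokens to its client. These can reach any vertex of the client in at most $7L$ steps inside $A_k$, so none is discarded. A client has at most $3L$ vertices and receives at least $6LT$ tokens, which is enough to give $2T$ to each of its vertices. Since $h\le(\kappa+1)T$, the game is won.
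\end{proof}

\subsection{Sparsification}

We use a selector form of the theorem of Marcus, Spielman and Srivastava~\cite{MSS}, proved by Bownik~\cite[Theorem~1.5]{Bow}. (See~\cite{Bra} for the extension of~\cite{MSS} to higher rank, which was also found by Cohen.)

\begin{theorem}\label{thm:KS}
Let $0<\eta\le1$, and let $A_i,B_i$ $(i\le k)$ be positive semidefinite matrices, each of trace at most $\eta$, with $S=\sum_i(A_i+B_i)\preceq I$. Then one can choose $C_i\in\{A_i,B_i\}$ so that $\|\sum_iC_i-S/2\|\le2\sqrt\eta+\eta\le3\sqrt\eta$.
\end{theorem}

For a (weighted) multigraph with edge set $F$, let $\Lambda(F)$ be its Laplacian, and let $e_F(X)$ be the number (total weight) of edges leaving $X$. The next lemma is in the spirit of the expander splitting of~\cite{FM} and the additive sparsifiers of~\cite{BST}.

\begin{lemma}\label{lem:halve}
Let $F$ be a multigraph on $m$ vertices with $e_F(X)\ge k|X|$ whenever $|X|\le m/2$. Partition $F$ into blocks of at most $\ell\le k/2$ edges, and split each block into two (possibly empty) sides. Then we can keep one side of each block so that the resulting set $F'$ satisfies, for all $X$,
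$$
|e_{F'}(X)-e_F(X)/2|\le9\sqrt{\ell/k}\;e_F(X).
$$
\end{lemma}

\begin{proof}
Let $P=\Lambda(F)+kI$. Apply Theorem~\ref{thm:KS} to the matrices $P^{-1/2}\Lambda(E)P^{-1/2}$, where $E$ runs over the sides. Their traces are at most $2\ell/k$. We may assume that $|X|\le m/2$. Now evaluate the resulting quadratic form at $P^{1/2}\mathbf 1_X$, a vector of squared norm $e_F(X)+k|X|\le2e_F(X)$.
\end{proof}

Sparsifiers of constant arboricity are due to Chu, Cohen, Pachocki and Peng~\cite{CCPP}. We include a proof of the form that we need.

\begin{lemma}\label{lem:arb}
There is a constant $a_0$ with the following property. Every connected multigraph has a subgraph that can be oriented with out-degrees at most $a_0$, and weighted so that every cut is within a factor $2$ of its original size.
\end{lemma}

\begin{proof}
Suppose that the current weighted graph has Laplacian $\Lambda$ and is oriented with out-degrees at most $a$, where $a\ge48$. On the space orthogonal to the constants, the matrices $P_e=\Lambda^{-1/2}\Lambda(e)\Lambda^{-1/2}$ sum to $I$. Those with $e$ inside a set $X$ have a sum of rank at most $|X|$, and so of trace at most $|X|$. Hence $X$ spans at most $a|X|/8$ edges with $\operatorname{tr}P_e>8/a$. We keep all such edges and, by Hall's theorem, reorient them with out-degrees at most $\lceil a/8\rceil$.

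Pair up the other edges at each tail, pairing a leftover edge with the zero matrix. Use Theorem~\ref{thm:KS} to keep one member of each pair, and double its weight. The new Laplacian lies between $(1\pm6\sqrt{8/a})\Lambda$, and the out-degrees are at most $\lceil a/8\rceil+\lceil a/2\rceil\le2a/3$. Repeat with $2a/3$ in place of $a$ until $a\le a_0$. The errors sum to $O(a_0^{-1/2})$, which is small enough if $a_0$ is large.
\end{proof}

\section{The proof of the main result}\label{sec:proof}

We prove the following statement. Theorem~\ref{thm:main} is the case $\beta=1$, $U=\emptyset$.

\begin{theorem}\label{thm:general}
For every $\beta\ge1$ there is $C$ such that the following holds. Let $G$ have minimum degree $d$, maximum degree at most $\beta d$, and $i(G)\ge C$. Let $U\subseteq V(G)$ be such that no vertex has two neighbours in $U$, and form $G^+$ by attaching a new leaf to each vertex of $U$. Then $a_u(G^+)=1$.
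\end{theorem}

In this section, the constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $\beta$, and $C$ is large compared with all of them. Note that $d\ge i(G)\ge C$.

\subsection{Big Picture}

Only vertices outside $K$ provide tokens, so $K$ has to be sparse and yet inherit the expansion of $G$. We first partition $G$ into shallow trees with $\Theta(d)$ vertices (Subsection~\ref{sub:clusters}). Next we select a few edges between the trees, in such a way that their ends have private neighbours (Subsection~\ref{sub:edges}). The selected edges determine a subgraph $H$ that satisfies~\eqref{eq:growth} with $L=O(d/C)$ (Subsection~\ref{sub:skeleton}). The trees deliver $\Omega(d)$ tokens to each vertex of $H$, which is more than Lemma~\ref{lem:expander} requires (Subsection~\ref{sub:protocol}).

\subsection{Partitioning the Vertices}\label{sub:clusters}

Choose each vertex independently with probability $p=1/(1000\beta)$. The number of chosen neighbours of $v$ lies outside $[p\deg(v)/2,\,2p\deg(v)]$ with probability at most $2e^{-pd/8}$, and this event is independent of all but $(\beta d)^2$ of the others. By the Local Lemma, there is a choice for which none of these events occurs. Let $R$ be the union of $U$ and the chosen set, and let $Q=V(G)\setminus R$. Every vertex has between $pd/2$ and $d/300$ neighbours in $R$, and so at least $d/2$ in $Q$.

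Let each vertex of $Q$ spread one unit evenly over its neighbours in $R$. Each vertex of $R$ receives at least $150$ and at most $O(1)$. By rounding, we give each vertex of $Q$ an adjacent \textbf{parent} in $R$, so that each vertex of $R$ has at least $150$ and at most $O(1)$ children in $Q$. A vertex of $R$ together with these children forms a \textbf{family}.

Next take a maximal collection of disjoint stars in $G[R]$, each with $\lfloor pd/4\rfloor$ leaves. By maximality, an uncovered vertex of $R$ has at least $pd/4$ covered neighbours. Rounding again, we give it a parent among them so that each parent is used $O(1)$ times. This gives the first claim.

\begin{claim}\label{claim:clusters}
$V(G)$ is partitioned into rooted trees, called \textbf{clusters}, whose roots we call \textbf{centres}. Each cluster has $O(d)$ vertices, at least $pd/4$ of them in $R$. Vertices of $R$ have depth at most $2$, and vertices of $Q$ are leaves of depth at most $3$.
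\end{claim}

\subsection{Selecting Edges Between Clusters}\label{sub:edges}

Let $m$ be the number of clusters, and let $F_0$ be the set of edges joining different clusters. We view subsets of $F_0$ both as subgraphs of $G$ and as multigraphs on the clusters. For a set $X$ of at most $m/2$ clusters, and for a single cluster $x$, we have
\begin{equation}\label{eq:F0}
e_{F_0}(X)\ge\frac{Cpd}4|X|\qquad\text{and}\qquad e_{F_0}(\{x\})=O(d^2).
\end{equation}
We apply Lemma~\ref{lem:halve} repeatedly to get $F_0\supseteq F_1\supseteq\cdots$, maintaining
\begin{equation}\label{eq:inv}
2^{-i-1}e_{F_0}(X)\le e_{F_i}(X)\le2^{-i+1}e_{F_0}(X)\qquad\text{for all }X .
\end{equation}

The first $s=\lceil\log_2\beta d\rceil$ steps reduce the maximum degree $\Delta_i$ of $F_i$ as a subgraph of $G$. For $i<s$, put $\ell_i=\lceil2^{(s-i)/2}\rceil$. Partition $F_i$ into trails in $G$ so that each vertex occurs at most twice as an end. Along each trail, divide the inner vertex visits into consecutive windows of $\ell_i$ visits, ignoring a shorter remainder, and cut the trail at one visit in each window. By rounding, this can be done so that each vertex is cut at most $\lceil\Delta_i/(2\ell_i)\rceil$ times.

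The resulting pieces have at most $2\ell_i$ edges. We use them as blocks, with the odd and the even edges as the two sides. Exactly one of the two edges at an uncut inner visit is kept, so
$$
\Delta_{i+1}\le\frac{\Delta_i}2+1+\Big\lceil\frac{\Delta_i}{2\ell_i}\Big\rceil\le\Big(1+\frac1{\ell_i}\Big)\frac{\Delta_i}2+2 .
$$
Since $\sum_i1/\ell_i<3$, we get $\Delta_s=O(1)$. By~\eqref{eq:F0} and~\eqref{eq:inv}, Lemma~\ref{lem:halve} applies in step $i$ with $k=\Omega(C2^{s-i})$. The relative error is then $O(C^{-1/2}2^{-(s-i)/4})$. These errors sum to $O(C^{-1/2})$, so~\eqref{eq:inv} is maintained.

The remaining steps secure private neighbours. By rounding, give each vertex a list of $21$ of its neighbours in $Q$, so that every vertex is on $O(1)$ lists. For each edge $e\in F_s$, choose ten \textbf{helpers} for each end from the list of that end, in such a way that the ends and the helpers form a set $Z_e$ of $22$ distinct vertices. Two edges $e$ and $f$ \textbf{conflict} if some family meets both $Z_e$ and $Z_f$.

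The conflict graph has maximum degree $O(1)$, so it is a union of $O(1)$ matchings. We perform one more step for each matching. If both edges of a matched pair are still present, they form the two sides of a block; every other edge forms a block by itself. Each of these steps has $k=\Omega(C)$ and relative error $O(C^{-1/2})$. We end with a set $F_i$ that has no conflicts and satisfies~\eqref{eq:inv}.

Finally, apply Lemma~\ref{lem:arb} to $F_i$, obtaining a weighted set $F\subseteq F_i$. If $|X|\le m/2$, then the edges leaving $X$ have weight $\Omega(2^{-i}Cd|X|)$, while those at any one cluster have weight $O(2^{-i}d^2)$. Dividing, we arrive at the next claim.

\begin{claim}\label{claim:edges}
There are a conflict-free set $F\subseteq F_0$ and a number $\eps\le1$ with $\eps=\Omega(C/d)$ such that, in the multigraph formed by $F$ on the clusters:
\begin{enumerate}
\item the edges can be oriented with out-degrees at most $a_0$;
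\item every set $X$ of at most $m/2$ clusters has at least $\eps|X|$ neighbours outside $X$.
\end{enumerate}
\end{claim}

\subsection{Building the Skeleton}\label{sub:skeleton}

Extend each edge of $F$, inside the two clusters that it joins, to a path of length at most $7$ between their centres. Let $H$ be the union of these paths and all centres. It is connected and has $N\ge m$ vertices. We say that a cluster \textbf{owns} its centre and the vertices on the paths of its out-edges. Every vertex of $H$ has an owner, and a cluster owns at most $M=8a_0+1$ vertices.

Let $A\subseteq V(H)$ be nonempty, and let $X$ be the set of owners of its vertices, so that $|X|\ge|A|/M$. Put $r=\lceil\ln(100M)/\ln(1+\eps)\rceil$. By Claim~\ref{claim:edges}~(ii), the $r$-neighbourhood of $X$ contains at least $100|A|$ clusters or more than $m/2$ clusters. In the second case, the complement of the neighbourhood shrinks by a factor of at least $1+\eps$ with each further step. The $2r$-neighbourhood then misses at most $m/(100M)$ clusters, and these own at most $N/100$ vertices. One step between clusters costs at most $7$ steps in $H$, so we get the following.

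\begin{claim}\label{claim:skeleton}
The graph $H$ satisfies~\eqref{eq:growth} with $L=14r+14=O(d/C)$.
\end{claim}

\subsection{Acquisition Protocol}\label{sub:protocol}

Let $h_H$ be the function given by Lemma~\ref{lem:expander}. The set $K=R\cup V(H)$ dominates $G^+$. Define $h=h_H+10$ on $V(H)$. For $v\in R\setminus V(H)$, let $h(v)$ be $3$ minus the depth of $v$ in its cluster. The parent of such a vertex has a larger value, so $h$ is unimodal.

We now play the token game. A vertex of $V(H)\cap Q$ is an end of exactly one edge of $F$, and in round $1$ it receives the tokens of its ten helpers. These lie outside $K$ and are not used for anything else, since $F$ has no conflicts. For the same reason, each vertex of $R$ has at least $128$ children in $Q$ that lie in no $Z_e$ with $e\in F$. It receives their tokens, keeps ten, and sends one up to its centre. This token arrives by round $3$ without being discarded.

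So every vertex can pay for the first ten rounds, and after round $3$ each centre has at least $pd/4$ spare tokens. By Claim~\ref{claim:skeleton}, $pd/4\ge40LM$ when $C$ is large. In rounds $4$ to $10$, each centre sends $40L$ tokens within $H$ to every vertex that its cluster owns. From round $11$ on we follow Lemma~\ref{lem:expander}. The game is won, and Lemma~\ref{lem:token} gives $a_u(G^+)=1$. This proves Theorem~\ref{thm:general}. \qed

\section{The random graph process}\label{sec:hit}

We prove Theorem~\ref{thm:hit}. Generate the process from independent uniform labels in $[0,1]$ on the edges of $G$. Let $G_\pm$ consist of the edges with labels at most $p_\pm=(1\pm0.01)\ln n/d$, and let $G_*$ be the first graph without isolated vertices. The expected number of isolated vertices is $o(1)$ in $G_+$ and $n^{0.01+o(1)}$ in $G_-$. The events that two given vertices are isolated in $G_-$ are correlated by a factor of at most $1/(1-p_-)=1+o(1)$. By the inequalities of Markov and Chebyshev, a.a.s.\ $G_-\subseteq G_*\subseteq G_+$.

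Call a vertex \textbf{low} if its degree in $G_-$ is less than $0.01\ln n$. By Chernoff's bound this has probability at most $n^{-0.9}$, even if a bounded number of edges are ignored. The expected number of paths of length at most $4$ in $G_+$ between two low vertices is therefore $O(n(\ln n)^4n^{-1.8})=o(1)$. Also, a.a.s.\ $\Delta(G_+)\le4\ln n$.

Delete the low vertices from $G_*$ to obtain $G'$, and let $U$ contain one $G_*$-neighbour of each low vertex. A.a.s.\ these neighbours are distinct vertices of $G'$ with no common neighbour, and the degrees of $G'$ lie between $0.009\ln n$ and $4\ln n$. By Theorem~\ref{thm:general} with $\beta=500$, it remains to show that $i(G')\to\infty$. It is enough to consider sets $A$ that are connected in $G'$ and have size $a\le n/2$. For $a<40$ the minimum degree suffices.

Put $\phi_a=1/2$ if $a\le d/2$, and $\phi_a=20\ln\ln n/\ln n$ otherwise. At least $\phi_ada$ edges of $G$ leave $A$. The probability that fewer than $9a\ln\ln n$ of them are in $G_-$ is at most $\exp(-0.12\phi_aa\ln n)$, independently of the edges inside $A$. The graph $G$ has at most $n(ed)^{a-1}$ subtrees on $a$ vertices, and each lies in $G_+$ with probability $p_+^{a-1}$. Since $d/2\ge\ln n$, the expected number of exceptional sets that are connected in $G_+$ is at most
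$$
\sum_{a\ge40}n(3\ln n)^ae^{-0.12\phi_aa\ln n}\le\sum_{a\ge40}n^{1-0.05a}+\sum_{a\ge\ln n}n(\ln n)^{-a}=o(1).
$$
At most $a$ edges join $A$ to low vertices, so a.a.s.\ $i(G')\ge8\ln\ln n$. \qed

\section{Graphs of maximum degree four}\label{sec:four}

\subsection{Reduction to Trees}

\begin{lemma}\label{lem:cover}
If a vertex of a graph $G$ can acquire weight $n$, then there is a tree $T$ on $n$ vertices with $\Delta(T)\le\Delta(G)$ and $a_u(T)=1$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Let $\pi$ be the covering map from the universal covering tree of $G$. Define $\tilde w$ on this tree by placing $n$ units on one lift of the vertex in question. Now undo the moves in $G$, from last to first, maintaining $\tilde w\le w\circ\pi$.

When a move from $u$ to $v$ is about to be undone, we have $w(v)\ge w(u)+2$. From each lift $x$ of $v$ with $\tilde w(x)=w(v)$, shift one unit to the neighbour of $x$ that lies over $u$. Distinct lifts have distinct such neighbours, so the inequality is maintained, and each shift is the reverse of a legal move. At the end $\tilde w\le1$. No shift empties a vertex, so the support of $\tilde w$ is a tree on $n$ vertices. Reversing the shifts collects all of its weight on one vertex.
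\end{proof}

\subsection{Protocols on a Tree}\label{sub:tree}

Fix a tree $T$ and a sequence of moves that collects all weight on a vertex $\rho$. Root $T$ at $\rho$, and let $T_v$ be the subtree at $v$. The \textbf{load} of $v$ is the total current weight on $T_v$. A vertex \textbf{dies} when its weight drops to $0$. No weight can pass through it afterwards, so a vertex dies only after all its descendants, by a move to its parent. In particular, a vertex of weight $1$ can gain weight only through the death of a child.

We regard the units as \textbf{chips} stacked at heights $1,2,\dots$, and a move as taking the top chip of one stack to the top of another. Every move increases the height of the chip that is moved.

A move from $u$ is a \textbf{loan} if $w(u)=2$ before it, and some child of $u$ has load at least $2$ after it.

\begin{lemma}\label{lem:loan}
After a loan by $u$, the next move involving $u$ is the death of a child. A vertex with $c$ children makes at most $\max\{c-2,0\}$ loans.
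\end{lemma}

\begin{proof}
After the loan, $u$ has weight $1$, cannot yet die, and must still receive weight. This gives the first statement. The loads of the children change only in moves involving $u$, so the child of load at least $2$ survives this death. Also, some child has died before the first loan. Thus $k\ge1$ loans require $k+2$ children.
\end{proof}

Next we show that a deep subtree has superlinear size. A chip that travels far needs tall stacks along its way. The difficulty is that the chips of one stack might be reused in the next, and we limit this by an argument reminiscent of the Tower of Hanoi.

\begin{lemma}\label{lem:hanoi}
Suppose that $\Delta(T)\le4$, and let $k\ge1$ and $r\ge8k^24^k$ be integers. If $T_z$ has height at least $2r$, then $|T_z|\ge kr/8$.
\end{lemma}

\begin{proof}
Fix a time interval and a vertex $v$. Consider the chips that move during the interval, rise by at most $k$ in total, and end on $v$. We claim that there are at most $2k4^k$ of them. Each follows one of at most $2\cdot4^k$ walks, so it suffices to show that at most $k$ chips follow the same walk $u_0\dots u_m$.

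Otherwise there are two such chips $c$ and $c'$, where $c$ starts at least $k$ places above $c'$. Then $c'$ never lies above $c$. The chip $c$ makes its first move before $c'$ does. If $c$ makes its $j$-th move before $c'$ does, then it must leave $u_j$ before $c'$ lands there. So $j<m$, and $c$ also makes its $(j+1)$-st move first. By induction we reach a contradiction at $j=m$, which proves the claim.

Let $v_0$ be a deepest leaf of $T_z$, and let $v_1,\dots,v_r$ be its first $r$ ancestors. Let $t_i$ be the time at which the chip from $v_0$ first reaches $v_i$. It then lies on at least $i$ other chips. Call $(i,c)$ a \emph{use} if $c$ is one of the lowest $i$ chips on $v_i$ at time $t_i$. There are at least $r^2/2$ uses. A chip in a use has made fewer than $r$ moves, so it started in $T_z$.

A use $(i,c)$ is \emph{cheap} if there is a use $(j,c)$ with $j<i$ such that $c$ rises by at most $k$ between $t_j$ and $t_i$. This forces $j\ge i-k$. By the claim, there are at most $2k^24^kr\le r^2/4$ cheap uses. Each chip has at most $1+r/k\le2r/k$ uses that are not cheap. Hence $|T_z|\ge(r^2/4)/(2r/k)=kr/8$.
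\end{proof}

\subsection{Bounding the Branching}

Let $\Delta(T)\le4$. By Lemma~\ref{lem:hanoi}, there is an absolute constant $s_0\ge10$ such that
\begin{equation}\label{eq:thin}
|T_z|>s_0\quad\text{implies that $T_z$ has height less than }(|T_z|-5)/3 .
\end{equation}
Call $z$ \textbf{big} if $|T_z|>s_0$. A \textbf{fork} is a vertex other than $\rho$ with at least two big children.

\begin{claim}\label{claim:forks}
There are at most two forks.
\end{claim}

\begin{proof}
Let $v$ be a fork. The first move involving $v$ is the death of a child, which must be a third child and a leaf. The second move involving $v$ cannot be a move from $v$, since that would be a loan and no child of load $1$ is left. It cannot be a death either. So it is a move $\mu_1$ to $v$ from a neighbour $x_1$ of weight $2$.

We continue this sequence. Suppose that $\mu_i$ is a move from a vertex $x_i$ of weight $2$, and let $W_i$ be the load of $x_i$ just after it. Note that $W_1\ge s_0$. Stop if $x_i=\rho$ or $W_i\le4$. Otherwise $\mu_i$ is a loan, since $x_i$ has at most three children. By Lemma~\ref{lem:loan} it is the only loan of $x_i$. One child of $x_i$ is already dead, a second dies in the next move involving $x_i$, and the third has load $W_i-2\ge3$. The following move involving $x_i$ is neither a loan nor a death. So it is a move $\mu_{i+1}$ to $x_i$ from a neighbour $x_{i+1}$ of weight $2$. If $x_{i+1}$ is the child of $x_i$, then $W_{i+1}=W_i-3$. If it is the parent, then $W_{i+1}>W_i$.

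We cannot have $x_{i+2}=x_i$. Indeed, a step down and back gives $W_{i+2}>W_{i+1}\ge5$, and a step up and back gives $W_{i+2}=W_i\ge5$. In either case $\mu_{i+2}$ would be a second loan of $x_i$. So $x_1,x_2,\dots$ goes only down or only up.

Suppose that it goes down. Then $W_i$ drops by $3$ at each step until it is at most $4$. If $x_1$ is a child of $v$, then $W_1=|T_{x_1}|-1$, contradicting~\eqref{eq:thin} for $z=x_1$. If $x_1$ is the parent of $v$, then $x_2=v$ and $W_2=|T_v|$, contradicting~\eqref{eq:thin} for $z=v$.

Hence the sequence ends at $\rho$, and its last move is a loan of $\rho$. This loan determines $v$. Indeed, $\mu_i$ is the unique earlier loan of the recipient of $\mu_{i+1}$, while the recipient $v$ of $\mu_1$ has made no earlier loan. By Lemma~\ref{lem:loan}, $\rho$ makes at most two loans.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemma~\ref{lem:cover}, it suffices to bound $|T|$. Let $r$ be the height of $T$, and assume that $|T|>s_0$. By Claim~\ref{claim:forks}, the big vertices lie on at most six paths from $\rho$. Hence $|T|\le6(r+1)(1+4s_0)$. By Lemma~\ref{lem:hanoi} with a large constant $k$, this is possible only for bounded $r$. So $|T|$ is bounded.
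\end{proof}

\section{Hardness on trees}\label{sec:np}

We prove Theorem~\ref{thm:np}. Every move increases $\sum_vw(v)^2$, as noted in~\cite{JRWW}, so there are at most $n^2$ moves and the problem is in NP. We reduce from \textsc{3-Partition}~\cite{GJ}, in the following form. Given positive integers $\alpha_1,\dots,\alpha_{3m}$, written in unary and with sum $mB$, it is NP-complete to decide whether they can be split into $m$ classes of sum $B$.

The tree will consist of gadgets that must consume $x$ low chips before they release $y$ new ones. Gadgets of two types feed each other, and they can all be cleared only if the numbers fit exactly.

\subsection{Building the Tree}

A \textbf{store} of length $D$ and size $y$ at a vertex $v$ is a path $vz_{D-1}\dots z_1$, with $i-1$ leaves at each $z_i$ and $y$ additional leaves at $z_1$. The additional leaves form the \textbf{stock}. They are at distance $D$ from $v$. A \textbf{lock} is a path on four vertices, rooted at an inner vertex called its \textbf{top}.

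An $(x,y)$-\textbf{gadget} is built around a \textbf{gate} $b$, which has a parent $a$ and three children: a leaf, a vertex $r$ and a vertex $u_1$. Put $\ell=2x+8$ and $\gamma_s=\min\{8+s,\ell-s\}$.
\begin{enumerate}
\item The children of $r$ are a leaf and the tops of $y$ locks.
\item The vertex $u_1$ starts a path $u_1\dots u_\ell$. We attach $\gamma_s-2$ \textbf{side leaves} to $u_s$ if $s\le x$, and $\gamma_s-1$ side leaves if $x<s<\ell$.
\item The vertex $a$ has a store of length $7$ and size $(\ell+4)^2$.
\end{enumerate}

Let $\mu$ and $\mu'$ be integers, chosen below. Take a \textbf{hub} $p$ with a store of length $4$ and size $B\mu$. For each $i$, take an $(\alpha_i\mu,\alpha_i\mu')$-gadget, and join its vertex $a$ to $p$ through a new vertex $a'$. These gadgets have \textbf{type I}. Take also $m$ gadgets of \textbf{type II}, with parameters $(B\mu',B\mu)$, and join their vertices $a$ directly to $p$. The hub and all vertices $a$ and $a'$ are \textbf{service vertices}, and each of them gets $1000m$ leaves. The tree $T$ consists of two copies of this structure, whose hubs are joined to a new vertex $q$ with $20$ leaves.

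Apart from locks and stocks, the number of vertices within distance $7$ of some gate is at most some $\nu=O(m^2)$ that does not depend on $\mu$ or $\mu'$. Put
$$
\mu=8\nu+1\qquad\text{and}\qquad\mu'=8(\nu+5mB\mu)+1 .
$$
Then $T$ can be built in polynomial time.

\subsection{From a Protocol to a Partition}

Suppose that all weight can be collected on a vertex $\rho$, and consider a copy that does not contain $\rho$. Rooting $T$ at $\rho$ agrees with our description of this copy, so we can use Subsection~\ref{sub:tree}. A gadget is \textbf{complete} once the chip from $u_\ell$ has reached the gate. A \textbf{payment} is a move from $b$ to $u_1$, made with $w(b)\le8$ before the gadget is complete.

\begin{claim}\label{claim:pay}
A complete $(x,y)$-gadget has received at least $x$ payments.
\end{claim}

\begin{proof}
Before completion, let $u_j$ be the position of the chip from $u_\ell$, and let $\lambda$ be the number of living side leaves. Define
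$$
\Phi=\sum_{s<j}\max\{\gamma_s-w(u_s),0\}-\lambda .
$$
Initially $\Phi=x$, and just before completion $\Phi\le0$. The tracked chip has height greater than $\ell-j$, so its moves add or remove only zero terms.

Any other move that lowers a term goes to a vertex $u_s$ with $s<j$ and $w(u_s)<\gamma_s$. If it comes from a side leaf, that leaf dies and $\Phi$ is unchanged. If it comes from $u_{s'}$ with $s'=s\pm1$, then $w(u_{s'})\le\gamma_s-1\le\gamma_{s'}$. Since $w(u_j)>\gamma_j$, we have $s'<j$, and the term of $s'$ goes up by one. If it comes from $b$, then it is a payment, as $\gamma_1=9$. So only payments decrease $\Phi$, each by at most one.
\end{proof}

\begin{claim}\label{claim:lock}
No chip leaves a lock before its gadget is complete.
\end{claim}

\begin{proof}
For each of $b$, $r$ and the tops, the first move involving the vertex is the death of its leaf. Consider the first move to $r$ from a top $c$. Before it, $c$ has load at least $4$. Thus $w(c)\ne1$. If $w(c)=2$, the move would be a loan by a vertex with only two children, contrary to Lemma~\ref{lem:loan}. So $w(r)\ge w(c)\ge3$.

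The move that first raised $r$ to weight $3$ therefore came from $b$, and it was a loan. By Lemma~\ref{lem:loan}, $b$ then had a child of load $1$, which can only be $u_1$. The one chip left in that subtree was the original chip of $u_1$, so the gadget was already complete.
\end{proof}

The chip moved in a payment started within distance $7$ of that gate. A chip takes part in at most $8$ payments. If it pays at distance exactly $7$ from its start, it reaches height at least $9$ and cannot pay again.

We list the relevant distances. The stock of the hub is at distance $7$ from the gates of type I and $6$ from those of type II. The other stocks, and the stocks and locks of the other copy, are at distance at least $8$ from our gates. The distance from a top to the gate of another gadget is $8$ if both gadgets have type I, $7$ if their types differ, and $6$ if both have type II.

At a given moment, let $\sigma$ be the sum of the $\alpha_i$ over the complete gadgets of type I, and let $k$ be the number of complete gadgets of type II. Counting the payments to each type with Claims~\ref{claim:pay} and~\ref{claim:lock}, we get
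$$
\sigma\mu\le8\nu+B\mu+kB\mu\qquad\text{and}\qquad kB\mu'\le8(\nu+5mB\mu)+\sigma\mu' .
$$
By the choice of $\mu$ and $\mu'$, we have $kB\le\sigma\le(k+1)B$ at all times. Hence $\sigma=kB$ at the moment when the $k$-th gadget of type II becomes complete. The gadgets of type I completed between consecutive such moments give the required partition.

\subsection{From a Partition to a Protocol}

Suppose now that a partition exists. To begin, $q$ takes its leaves, each $u_s$ takes its side leaves, and each $z_i$ takes its leaves outside the stock. Each gate, each $r$ and each top takes its leaf. Then each $a$ passes five of its leaves on to its gate. Now $w(q)=21$, $w(z_i)=i$, $w(b)=7$, and $w(u_s)=7+s$ for $s\le x$.

Between operations, the service vertices have weight $1$. Using their own leaves, we can set them to any weights up to $9$. To reset them, we raise the vertices $a$, $a'$ and $p$ involved to $7$, $8$ and $9$, and drain them to $q$ in this order. This costs at most eight leaves per vertex and happens at most five times per gadget, so $1000m$ leaves are enough.

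In each copy, we process the type I gadgets of the first class, then a gadget of type II, then the second class, and so on. The first class uses the stock of the hub as its \emph{sources}. Each later batch uses the tops of the previous batch. In every case the number of sources equals the sum of the parameters $x$ in the batch, and the sources are at distance $7$ from its gates. A processed gadget will be left with $w(b)=2$, $w(r)=1$ and weight $1$ on every top. We process a gadget in four steps.

\begin{enumerate}
\item Set the service vertices so that the path from a source to $b$ has weights $1,1,2,\dots,7$. Send one source chip to each of $u_x,u_{x-1},\dots,u_1$ in this order, resetting when the sources change. Now $w(u_s)=\gamma_s$ for all $s<\ell$.
\item Pass a leaf of $a$ to $b$, so that $w(b)=8$. Set $w(a)=7$, and set the service vertices after it to $8$ and (for type I) $9$. The paths from the stock of $a$ to $u_x$ and to $q$ are ascending. Use this stock to raise $u_s$ to $\ell-s$ for $s=x-1,\dots,1$, and then $b$ to $\ell$. Next raise $q$ to at least $\ell+4$, $p$ to $\ell+3$, $a'$ (if present) to $\ell+2$, and $a$ to $\ell+1$. At most $(\ell+4)^2$ chips are needed.
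\item The path from $u_\ell$ to $q$ is ascending. Along it, empty $u_\ell,\dots,u_2$. Then drain $u_1$ to weight $1$, $b$ to weight $2$, and the service vertices to weight $1$.
\item Move a chip from $b$ to $r$, and the last chip of $u_1$ to $b$. Pass two leaves of $a$ to $b$, so that $w(r)=3$ and $w(b)=4$. Set the service vertices on the way to $q$ to $5$, $6$ and (for type I) $7$. The tops have weight $2$, so we can drain every lock to $q$, leaving one chip on its top. Then drain $r$ to weight $1$ and $b$ to weight $2$, and reset the service vertices.
\end{enumerate}

When all gadgets of both copies have been processed, set every $a$ to $7$, every $a'$ to $8$ and both hubs to $9$. The path from each living vertex to $q$ is now ascending, so $q$ can collect everything. Thus $a_u(T)=1$, and Theorem~\ref{thm:np} follows. \qed

\end{document}
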